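\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C\mathbf P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Exact Degrees of Birational Maps\\ with Invariant Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}:
The iterates of a birational map with invariant curves are known to have
degrees of at most quadratic growth. We replace this bound by an exact
law. In every dimension and every codimension, the degree of the $n$-th
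iterate is, for large $n$, a polynomial of degree at most two plus a periodic
term. The curves need not be assumed algebraic: it is enough that they are
the leaves of an algebraic foliation, each preserved near one fixed point.
For invariant varieties of higher dimension, we prove the Bellon--Viallet
conjecture on the rationality of the generating function of the degrees
when these varieties are abelian, or are commutative groups on which the map
is a translation or a unipotent affine map.

\section{Introduction}

The complexity of a birational dynamical system can be read from a sequence
of integers, the degrees of its iterates. Their exponential growth rate is
the algebraic entropy of Bellon and Viallet~\cite{BV}. In practice, one computes
the first few degrees and fits a linear recurrence to them. This procedure rests on the
conjecture, made in~\cite{BV}, that the generating function of the degrees is
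rational.

The conjecture holds for birational maps of surfaces, by the work of Diller
and Favre~\cite{DF}. Hasselblatt and Propp disproved it in dimension three
with a monomial map of positive entropy~\cite{HP}. Their example leaves open
the case of integrable maps, for which the fitting procedure is most often used.

For these maps, Bellon showed that invariant algebraic curves force the
entropy to vanish and the degrees to be $O(n^2)$~\cite{Be}. Bounds on the
growth are now known in great generality: Hu proved that any map of zero
entropy in dimension $N$ has degrees $O(n^{2p(N-p)})$ in
codimension $p$~\cite{Hu}. Exact information in dimension $N\geq3$ is much scarcer.
There are studies of particular families, such as~\cite{vdK}. Takenawa obtains linear
recurrences under finiteness assumptions on the singularity
patterns~\cite{Ta}. Favre and Kuznetsova prove that translations in a family
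of abelian varieties over a one-dimensional base become automorphisms on a
suitable model, and they suspect that this fails already for elliptic curves
over a surface~\cite{FK}.

This note improves the theorem of~\cite{Be} in three ways. First, the hypothesis
is weakened: the invariant curves may be the leaves, a priori transcendental, of an
algebraic foliation, provided there is a fixed point. Second, the bound becomes an exact
formula, valid for the degrees of all codimensions, on any projective model and for any
polarization. Third, the conjecture of~\cite{BV} is proved for invariant
varieties of any dimension on which the map is a translation, and for all
maps whose invariant varieties are abelian. No assumption is made on the singularities of the map.

Section~\ref{angle} fixes the notion of integrability and states the
results. Section~\ref{anal} shows by a count of jets that the invariant leaves are
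algebraic. Section~\ref{alg} transfers the computation of the degrees to a
single curve, independent of $n$, where it can be completed. The standard results
which we use are listed in the appendix.

\section{Action-angle variables}\label{angle}

Let $X$ be an irreducible complex projective variety of dimension $N\geq2$,
$L$ an ample line bundle on $X$ and $\phi$ a birational map of $X$. We study the degrees
\[
 d_p(n)=\big((\phi^n)^*L\big)^p\cdot L^{N-p},\qquad 1\leq p\leq N-1 .
\]
For $X=\CP^N$ and $L=\cO(1)$, $d_1(n)$ is the usual degree of $\phi^n$.
A sequence is a \emph{quasi-polynomial} if it is a polynomial on each class
modulo some integer. A property holds \emph{eventually} if it holds for all large $n$.

Suppose that $\phi$ has infinite order and has \emph{invariant algebraic curves}.
By this we mean that $\pi\circ\phi=\pi$ for a dominant rational map $\pi$ whose general
fibre is an irreducible curve. As in~\cite{Be}, $\phi$ induces an automorphism of
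infinite order of the normalized generic fibre, which therefore has genus 0 or 1. After a
finite extension of the field of invariants, this automorphism is a
translation on an elliptic curve, on ${\mathbb G}_m$ or on ${\mathbb G}_a$.

The following definition covers this situation and its analogues in higher dimension.
\emph{Angle variables} for $\phi$ consist of
\begin{itemize}
\item a smooth, separated, commutative group scheme $G$ of finite type with
connected fibres, over a smooth irreducible variety $B$,
\item an automorphism $U$ of this group scheme and a section $\sigma$,
\item a dominant, generically finite rational map $\psi$ from $G$ to $X$ and
an integer $q\geq1$,
\end{itemize}
such that
\begin{equation}\label{Phi}
 \phi^q\circ\psi=\psi\circ\Phi,\qquad\text{where}\quad \Phi(x)=Ux+\sigma .
\end{equation}
The points of $B$ are the values of the actions. A map with invariant algebraic curves has
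angle variables with $U=1$ and $q=1$. A map whose general invariant
variety is birational to an abelian variety also has angle variables, since
birational maps of abelian varieties are affine automorphisms.

The first result gives a local criterion for the existence of invariant algebraic curves.

\begin{theorem}\label{leaves}
Let $\phi$ have infinite order and let $x_0$ be a smooth point of $X$, fixed
by $\phi$, at which $\phi$ is a local isomorphism. Let $\eta$ be a rational
vector field, regular and non-zero at $x_0$. Suppose that $\phi$ preserves each
local integral curve of $\eta$ near $x_0$. Then $\phi$ has invariant
algebraic curves, and they are the integral curves of $\eta$.
\end{theorem}

The second one describes all the degrees of such a map.

\begin{theorem}\label{curves}
Let $\phi$ have infinite order and invariant algebraic curves. For each $p$,
there are rational numbers $a_p$, $b_p$ and a periodic function $c_p$ such that,
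eventually,
\begin{align*}
 d_p(n)&=a_p\,n^2+b_p\,n+c_p(n) &&\text{if the curves have genus }1,\\
 d_p(n)&=a_p\,n+c_p(n) &&\text{if the curves have genus }0 .
\end{align*}
Either all the $a_p$ are positive, or all the $d_p$ are eventually periodic.
If only an iterate of $\phi$ has invariant algebraic curves, each $d_p$ is
still eventually a quasi-polynomial of degree at most two.
\end{theorem}

The third one deals with invariant varieties of arbitrary dimension.

\begin{theorem}\label{groups}
Let $\phi$ have angle variables.
\begin{enumerate}
\item[\rm(i)] If the fibres of $G$ are abelian varieties, $\sum d_1(n)s^n$
and $\sum d_{N-1}(n)s^n$ are rational functions of $s$.
\item[\rm(ii)] If $(U-1)^k=0$, then $d_1$ and $d_{N-1}$ are eventually
quasi-polynomials of degree at most $2k$. In particular, their generating
functions are rational.
\end{enumerate}
\end{theorem}

Translations correspond to $k=1$. Case (i) allows positive entropy. Some
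hypothesis on $U$ is needed for non-compact fibres, since the example
of~\cite{HP} is an automorphism of ${\mathbb G}_m^3$.

\section{Analytic method}\label{anal}

\subsection{Fixed points}

We keep the notation of Theorem~\ref{leaves}. There are holomorphic coordinates
$(\theta,I)\in\C\times\C^{N-1}$ centred at $x_0$ in which $\eta=\partial_\theta$.
The hypothesis means that $I\circ\phi=I$. The invariants $I$ are only germs
of holomorphic functions, and nothing is assumed on the action of $\phi$
on $\theta$.

The conclusion fails if either the fixed point or the rationality of $\eta$ is omitted. The map
$(x,y)\mapsto(x+1,ey)$ preserves each integral curve $y=ce^x$ of
$\partial_x+y\partial_y$, but has no fixed point where this field is regular
and non-zero. The map $(x,y)\mapsto(x/2,(1-x)y)$ fixes the origin and preserves
$y\prod_{j\geq0}(1-2^{-j}x)$, whose general level curves are transcendental.

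Symmetries of foliations have been classified on surfaces~\cite{CF} and
studied in codimension one~\cite{LPRT}. Our argument uses no classification.
It is a count of jets along an algebraic curve, as in the algebraicity
criteria of Bogomolov and McQuillan~\cite{BM} and of Bost~\cite{Bo}. These
criteria require some positivity of the foliation. Here it is supplied by the
dynamics: all the images of a curve through $x_0$ lie on one germ of surface,
and any two of them meet at $x_0$.

\subsection{Analytic proof of the algebraicity of the leaves}

Let $Y$ be a smooth affine neighbourhood of $x_0$ on which $\eta$ is regular,
embedded in an affine space. Write $R_j$ for the restrictions to $Y$ of the
polynomials of degree at most $j$. There is an integer $e\geq0$ with $\eta R_j\subset R_{j+e}$
for all $j$.

Let $C\subset Y$ be an irreducible algebraic curve of degree $c$, which is smooth at
$x_0$ and not tangent to $\eta$ there. Assume that no iterate $\phi^n$, $n\neq 0$, fixes $C$
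pointwise. Parameterize the germ of $C$ by $(\theta_0(t),I(t))$. The points
$(\theta,I(t))$ form a smooth germ of surface $S$, with coordinates $(t,\theta)$.
The map $\phi$ is an automorphism of $S$ which preserves $t$. The curve
$\phi^n(C)$ thus has an equation $\theta=\theta_n(t)$ in $S$. The germs
$\theta_n$, $n\in\Z$, are pairwise distinct, and they all vanish at $t=0$.

We claim that the Zariski closure $\bar S$ of $S$ is a surface.
Put $k=ec+2$. For $0\leq n<k$, write the coordinates of $\phi^n$ as fractions
with a common denominator $W_n$ such that $W_n(x_0)\neq0$. Let $\ell$ bound the
degrees of all these numerators and denominators. Fix $j$. For $P\in R_j$, the function
\[
 Q_n=W_n^{\,j}\cdot(P\circ\phi^n)
\]
belongs to $R_{j\ell}$ and depends linearly on $P$.

Let $E_M\subset R_j$ be the space of the $P$ whose restriction to $S$ is
divisible by $\prod_{0\leq m<k}(\theta-\theta_m)^M$. For $P\in E_M$ we have
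\[
 Q_n|_S=u_n\prod_{0\leq m<k}(\theta-\theta_{m-n})^M
\]
with $u_n$ holomorphic. Applying $\eta^M=\partial_\theta^M$ and restricting to $C$ gives
\begin{equation}\label{jet}
 (\eta^MQ_n)|_C=M!\;u_n|_C\prod_{m\neq n}(\theta_0-\theta_{m-n})^M .
\end{equation}
This vanishes identically if and only if $P|_S$ is divisible by
$(\theta-\theta_n)^{M+1}$. Hence $E_{M+1}$ is the kernel of the linear map
\begin{equation}\label{jetmap}
 E_M\longrightarrow\big(R_{j\ell+eM}|_C\big)^k,\qquad
 P\longmapsto\big((\eta^MQ_n)|_C\big)_{0\leq n<k}.
\end{equation}

The right side of~(\ref{jet}) vanishes at $x_0$ to order at least
$M(k-1)=M(ec+1)$. By B\'ezout's theorem, a non-zero element of $R_{j\ell+eM}|_C$
vanishes to order at most $c(j\ell+eM)$. The map~(\ref{jetmap}) is therefore zero
as soon as $M>cj\ell$. For such $M$, the space $E_M$ equals the intersection of all
the $E_{M'}$, which consists of the $P$ vanishing on $S$. It follows that
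\[
 \dim R_j|_S\leq\sum_{M=0}^{cj\ell}k\,\big(c(j\ell+eM)+1\big)=O(j^2),
\]
since $k$, $c$, $e$ and $\ell$ do not depend on $j$. This proves the claim.

The surface $\bar S$ is irreducible and contains $C$. Its ideal is stable
under $\eta$, so it contains the integral curve through any point of $C$.

Suppose first that $N\geq3$. Let $x\in Y$ be a very general point, so that
$\eta(x)\neq0$ and $x$ lies in the closure of the fixed locus of no $\phi^n$, $n\neq0$.
Let $Z$ be the Zariski closure of the integral curve through $x$. A general complete intersection $C$
of large degree through $x_0$ and $x$ satisfies our assumptions. Hence
$Z\subset\bar S$ and $\dim Z\leq2$. We may now require $C$ to pass also through a point
outside $Z$. Then $Z$ is a proper subvariety of the new surface $\bar S$, so $Z$ is a curve.
For $N=2$, the same conclusion follows by considering $\phi\times{\rm id}$ on $X\times\CP^1$.

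By~(A6), the field of rational first integrals of $\eta$ has transcendence
degree $N-1$. It is algebraically closed in $\C(X)$, so it defines a map $\pi$ whose
general fibre is an irreducible curve. Near $x_0$, a first integral is a meromorphic
function of $I$ alone, and is therefore invariant under $\phi$.
Theorem~\ref{leaves} is proved.

\section{Algebraic proof}\label{alg}

\subsection{Generalities}\label{gen}

Let $\phi$ have angle variables. Like Halburd~\cite{Ha}, we compute degrees by
counting solutions. We count them in an open set which does not depend on
$n$, so that the singularities of the iterates never have to be resolved.

Fix a residue $r$ modulo $q$ and an embedding $\iota$ of $X$ in a projective space by a power $L^m$.
Choose a dense open set $\Omega\subset G$ on which
\[
 \psi_1=\iota\circ\psi,\qquad \psi_2=\iota\circ\phi^r\circ\psi
\]
are both defined. Let $\Lambda_1$ and $\Lambda_2$ be very general linear
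spaces of codimensions $N-p$ and $p$, and put $\kappa=m^N\deg\psi$. By~(\ref{Phi}) and~(A2),
for all $n\in\Z$,
\begin{equation}\label{count}
 \kappa\,d_p(qn+r)=\#\big\{x\in\Omega\cap\Phi^{-n}\Omega:\
 \psi_1(x)\in\Lambda_1,\ \psi_2(\Phi^nx)\in\Lambda_2\big\},
\end{equation}
and all these solutions are simple. One choice of $(\Lambda_1,\Lambda_2)$
serves for all $n$ because $\C$ is uncountable.
In two cases, the count takes place on a fixed curve.

\medskip\noindent\emph{One-dimensional fibres, $U=1$, any $p$.}
The variety $\Omega\times_B\Omega$ is smooth of dimension $N+1$. By~(A2),
\[
 \Gamma=\{(x,y)\in\Omega\times_B\Omega:\ \psi_1(x)\in\Lambda_1,\ \psi_2(y)\in\Lambda_2\}
\]
is a smooth curve. Pull $G$ back to $\Gamma$. It then has the two sections
$\sigma$ and $\delta=y-x$. The scheme of solutions in~(\ref{count}) is the scheme
of zeros of the section $z_n=\delta-n\sigma$. In this case we denote the zero section by $D$.

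\medskip\noindent\emph{Any fibres, $p=1$.}
Now $\Gamma=\Omega\cap\psi_1^{-1}(\Lambda_1)$ is a smooth curve. Let $D$ be the
closure in $G$ of the hypersurface $\Omega\cap\psi_2^{-1}(\Lambda_2)$. The set
$D\setminus\Omega$ has codimension at least two in $G$. Choosing $\Lambda_1$ after
$\Lambda_2$, we ensure that $\Gamma$ avoids all the sets $\Phi^{-n}(D\setminus\Omega)$.
Pull $G$ and $D$ back to $\Gamma$. The scheme of solutions in~(\ref{count}) is then the
inverse image of $D$ by the section $z_n(x)=\Phi^n(x)$.

\medskip
In both cases, we have a group scheme $G$ over a smooth curve $\Gamma$, an effective
divisor $D$ on $G$ and sections $z_n$, such that
\begin{equation}\label{nu}
 \kappa\,d_p(qn+r)=\nu(n),\qquad
 \nu(n)=\sum_{s\in\Gamma}\ord_s z_n^*D .
\end{equation}
No $z_n$ lies in $D$ over a component of $\Gamma$, since the solutions are finite in number.
The components can be treated one at a time, so we assume $\Gamma$
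irreducible. We write $\bar\Gamma$ for its smooth completion and $F$ for its function field.

Call a sequence in a commutative group \emph{recurrent} if it satisfies a
linear recurrence with integer coefficients, the two extreme ones being $\pm1$.
Such a sequence generates a finitely generated group. Its translates and its subsequences along
arithmetic progressions are recurrent. Call it \emph{polynomial of degree at
most $k$} if its $(k+1)$-th difference vanishes.

The sequence $\delta-n\sigma$ is polynomial of degree at most one. In the second case,
$z_{n+1}-z_n=U^n(z_1-z_0)$. If $(U-1)^k=0$, then $z_n$ is polynomial of degree at
most $k$. If the fibres are abelian, $z_n$ is recurrent, because the
characteristic polynomial of $U$ is integral with constant term $\deg U=1$.

\subsection{Multiplicities and heights}

We shall write $\nu(n)$ as a global term minus finitely many local terms. The
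first lemma controls the local ones. For multiples of a point on an elliptic curve it is a
familiar property of divisibility sequences, see~\cite{Si}. The use of
noetherianity to bound multiplicities along an orbit follows an idea of Seigal and
Yakovenko~\cite{SY}. Put $\cO=\C[[t]]$ and $K=\C((t))$.

\begin{lemma}\label{local}
Let $\cG$ be a smooth, separated, commutative group scheme of finite type over
$\cO$, and $D$ an effective divisor on $\cG$. If $z_n$ is a recurrent sequence
in $\cG(\cO)$, then $\ord z_n^*D\in\Z\cup\{\infty\}$ is eventually periodic.
The same holds for $\ord w(z_n)$, if $w$ is a rational function on $\cG$
which is regular at the generic point of every $z_n$.
\end{lemma}

\begin{proof}
For $i\geq1$, the jets $J_i=\cG(\cO/t^i)$ form a complex algebraic group, and the kernel of
$J_{i+1}\to J_i$ is a vector group. The condition $\ord z^*D\geq i$ defines a
closed subset $Y_i$ of $J_i$. Let $Z\subset\cG(\cO)$ be the group generated by
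the $z_n$, and $H_i$ the Zariski closure of its image in $J_i$. The map
$H_{i+1}\to H_i$ is surjective. Its kernel is a closed subgroup of a vector
group, hence a vector group.

We first bound $\dim H_i$. The identity component $H_i^0$ is an extension of a
semi-abelian variety $S$, which does not depend on $i$, by a vector group $V_i$. There is an exact
sequence
\[
 0\to\Hom(H_i^0,{\mathbb G}_a)\to\Hom(V_i,{\mathbb G}_a)\to\Ext(S,{\mathbb G}_a).
\]
A subgroup of finite index of $Z$ has dense image in $H_i^0$, so the first term has
dimension at most the rank of $Z$. The last one has dimension at most $\dim S$
by~(A5). Thus $\dim H_i$ is bounded.

Consequently, $H_{i+1}\to H_i$ is an isomorphism for large $i$. The
sets $Y_i\cap H_i$ then form a decreasing chain of closed subsets of a fixed
variety, which is stationary from some index $i_0$ on. For $z\in Z$, the
inequality $\ord z^*D\geq i_0$ therefore implies $\ord z^*D=\infty$.

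It remains to show that $\{n:\ord z_n^*D\geq i\}$ is eventually periodic for each
$i\leq i_0$. If the recurrence has order $l$, it defines an automorphism of
$J_i^l$ which sends $(z_n,\dots,z_{n+l-1})$ to $(z_{n+1},\dots,z_{n+l})$.
Apply~(A3) to this automorphism and to the closed set $Y_i\times J_i^{l-1}$.

For the last assertion, note that $\cG$ is regular. Apply the first one to the divisors of zeros
and of poles of $w$; no $z_n$ is contained in the latter.
\end{proof}

The second lemma controls the global term.

\begin{lemma}\label{height}
Let $A$ be an abelian variety over $F$, $\cA$ its N\'eron model over
$\bar\Gamma$ and $E$ a divisor on $\cA$. For $a\in A(F)=\cA(\bar\Gamma)$, put
$h_E(a)=\deg a^*\cO(E)$. If $a_n$ is recurrent, $h_E(a_n)$ satisfies a linear
recurrence. If $a_n$ is polynomial of degree at most $k$, then $h_E(a_n)$ is a
quasi-polynomial of degree at most $2k$.
\end{lemma}

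\begin{proof}
Let $\cA^0$ be the identity component. The group $\cA^0(\bar\Gamma)$ has finite index
in $A(F)$, and the class of $a_n$ in the quotient is periodic. We may thus
restrict $n$ to a progression on which $a_n=a+b_n$, with $a$ fixed and
$b_n\in\cA^0(\bar\Gamma)$.

Let $\mathcal M$ be the restriction to $\cA^0$ of the pull-back of $\cO(E)$ by the translation by $a$.
On the fibre product $(\cA^0)^3$, form the alternating product of the pull-backs of $\mathcal M$
by the eight partial sums of the coordinates. By the theorem of the cube, this line bundle is trivial on the
generic fibre. All the fibres are reduced and irreducible, so it comes from
$\bar\Gamma$. It is trivial along the zero section, hence trivial.

The function $b\mapsto h_E(a+b)$ therefore has vanishing third differences on
$\cA^0(\bar\Gamma)$. On the finitely generated group spanned by the $b_n$, it is a
polynomial of degree at most two in the coordinates modulo torsion. The
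coordinates of $b_n$ satisfy a linear recurrence. In the second case they are polynomials of degree at most $k$.
\end{proof}

\subsection{Curves}\label{seccurves}

We prove Theorem~\ref{curves} with the first curve $\Gamma$ of
Section~\ref{gen}, for which $z_n=\delta-n\sigma$. After shrinking $B$, the group $G$ is an elliptic
scheme, ${\mathbb G}_m$ or ${\mathbb G}_a$.

\medskip\noindent\emph{Elliptic curves.}
Let $O$ be the zero section of the N\'eron model over $\bar\Gamma$. Then
\[
 \nu(n)=h_O(z_n)-\sum_{s\in\bar\Gamma\setminus\Gamma}\ord_s z_n^*O .
\]
By Lemmas~\ref{local} and~\ref{height}, $\nu$ is eventually a quasi-polynomial and
the finite sum is bounded. Moreover, $h_O$ differs by a bounded function from the
N\'eron--Tate height $\hat h$ attached to the origin, which is a non-negative quadratic form. A
bounded quasi-polynomial is periodic, so that eventually
\begin{equation}\label{ell}
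 \nu(n)=\hat h(\delta-n\sigma)+\text{periodic term}.
\end{equation}
The coefficient of $n^2$ is $\hat h(\sigma)$. If it vanishes, so does the
coefficient of $n$, by the Cauchy--Schwarz inequality.

\medskip\noindent\emph{Multiplicative group.}
Here $z_n=\delta\sigma^{-n}$ is a rational function on $\bar\Gamma$, and
$\nu(n)$ counts the zeros of $z_n-1$ in $\Gamma$:
\[
 \nu(n)=\deg z_n-\sum_{s\in\bar\Gamma\setminus\Gamma}\max\big(0,\ord_s(z_n-1)\big).
\]
For large $n$, $\deg z_n=\sum_s\max(0,\ord_s\delta-n\ord_s\sigma)$ equals
$n\deg\sigma$ plus a constant. If $\delta$ and $\sigma$ are both units at $s$, the
local term at $s$ is eventually periodic by Lemma~\ref{local}. Otherwise $z_n$ is not a
unit at $s$ for large $n$, and this term vanishes. Eventually, therefore,
\begin{equation}\label{mult}
 \nu(n)=n\deg\sigma+\text{periodic term}.
\end{equation}

\medskip\noindent\emph{Additive group.}
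Here $\nu(n)=-\sum_{s\notin\Gamma}\ord_s(\delta-n\sigma)$. Each term takes the same value
for all $n$ with at most one exception, so $\nu$ is eventually constant.

\medskip
For any $q$, these formulas and~(\ref{nu}) show that $d_p$ is eventually a
quasi-polynomial of degree at most two. For $q=1$ they give the two laws of
Theorem~\ref{curves}. The number $\kappa a_p$ is the sum, over the components of $\Gamma$, of
$\hat h(\sigma)$ or of $\deg\sigma$. The coefficients are rational since the degrees are integers.

It remains to compare the $a_p$. The degree $d_{N-1}(n)=d_1(-n)$ is computed on
the same curve as $d_1(n)$, with $\sigma$ replaced by its inverse. Hence
$a_{N-1}=a_1$. By the log-concavity~(A1),
\[
 \min\big(d_1(n),d_{N-1}(n)\big)\leq d_p(n)\leq d_1(n)^p/(L^N)^{p-1}.
\]
If $a_1>0$, the first inequality gives $a_p>0$. If $a_1=0$, then $d_1$ is
bounded, and the second inequality shows that all the $d_p$ are bounded. This completes the proof of
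Theorem~\ref{curves}.

The same computation shows that the criterion of Theorem~\ref{leaves} misses no map of unbounded degree.

\begin{corollary}\label{iff}
Suppose that $d_1$ is unbounded. Then some iterate of $\phi$ has invariant algebraic
curves if and only if some iterate satisfies the hypotheses of Theorem~\ref{leaves}.
\end{corollary}

\begin{proof}
One implication is Theorem~\ref{leaves}. For the other, replace $\phi$ by an iterate with
invariant algebraic curves. Shrink $B$ so that every fibre of $G$ has a point where $\psi$ is a
local isomorphism onto a smooth part of $X$. Since the degrees are unbounded, some curve $\Gamma$ has
$\hat h(\sigma)>0$ or $\deg\sigma>0$. The computations~(\ref{ell}) and~(\ref{mult}),
with $\delta$ replaced by the neutral section, show that some multiple $n\sigma$, $n>0$, vanishes at a point of $\Gamma$.
Then $\Phi^n$ fixes a fibre of $G$ pointwise and preserves all the other fibres.
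Take for $x_0$ the image of a point of this fibre where $\psi$ is a local
isomorphism, and for $\eta$ a local generator of the tangent line to the invariant curves.
\end{proof}

\subsection{Abelian varieties}

We turn to Theorem~\ref{groups}. Its hypotheses also hold for $\phi^{-1}$, and
$d_{N-1}(n)=d_1(-n)$, so it suffices to treat $d_1$. We use the second curve
$\Gamma$ of Section~\ref{gen}.

In case (i), $G$ is the restriction to $\Gamma$ of the N\'eron model $\cA$ of its generic
fibre. If $E$ is the closure of $D$ in $\cA$, then
\[
 \nu(n)=h_E(z_n)-\sum_{s\in\bar\Gamma\setminus\Gamma}\ord_s z_n^*E .
\]
The first term satisfies a linear recurrence by Lemma~\ref{height}. The others
are eventually periodic by Lemma~\ref{local}. The generating function of $\nu$ is thus
rational. Summing over the components of $\Gamma$ and the residues $r$ proves (i).

\subsection{Other commutative groups}

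When $G$ contains a torus, the sections $z_n$ may escape to infinity over the
points of $\bar\Gamma\setminus\Gamma$, and Lemma~\ref{local} has to be extended.
The argument by a dominant term used below resembles that of Garoufalidis for
the degrees of $q$-holonomic sequences~\cite{Ga}.

\begin{lemma}\label{escape}
Let $G$ be a connected commutative algebraic group over $K$, whose maximal torus
$T$ is split. Let $z_n\in G(K)$ be polynomial of degree at most $k$. Let $w$ be a
regular function on a $T$-stable open set containing all the $z_n$, with
$w(z_n)\neq0$. Then $\ord w(z_n)$ is eventually a quasi-polynomial of degree at most~$k$.
\end{lemma}

\begin{proof}
We write the group law additively. For a cocharacter $\alpha$ of $T$, let
$\tau(\alpha)\in T(K)$ be its value at $t$. Write $z_n=\sum_{i=0}^k\binom ni e_i$ with
$e_i\in G(K)$.

\emph{Choice of a model.} Let $V$ be the maximal vector subgroup of $G$. The quotient
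$S=G/V$ is an extension of an abelian variety $A$ by $T$. By~(A4), it extends to an extension $\cS$
of $\cA^0$ by the split torus over $\cO$. A point of $S(K)$ above $\cA^0(\cO)$ differs from a
point of $\cS(\cO)$ by some $\tau(\alpha)$. As $\cA^0(\cO)$ has finite index in $A(K)$,
there are an integer $m\geq1$ and cocharacters $\alpha_i$ such that
\[
 m\,e_i=\tau(\alpha_i)+e_i',
\]
where the image of $e_i'$ in $S(K)$ lies in $\cS(\cO)$.

Cover $\cS$ by finitely many affine open sets. The $V$-torsor $G\to S$ has a
section over the generic fibre of each of them. In these trivializations, the transition functions,
the group law, the inverse and the identity of $G$ are given by finitely many
$V$-valued regular functions, on generic fibres of $\cO$-schemes of finite type. They all take
values in $t^{-l}V_0$, for a fixed lattice $V_0\subset V$ and $l$ large. They
therefore define a smooth, separated group scheme $\cG$ of finite type over $\cO$, with generic fibre
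$G$. Increasing $l$, we may assume that all the $e_i'$ lie in $\cG(\cO)$.

\emph{Dominant term.} Restrict $n$ to a progression $n=n_0+m\,k!\,j$. By
Vandermonde's identity, $\binom ni-\binom{n_0}i=m\,\gamma_i(j)$, where $\gamma_i$ is an
integer-valued polynomial of degree at most $k$ and $\gamma_i(0)=0$. Thus
\[
 z_n=\tau(\alpha(j))+z_{n_0}+z_j',\qquad
 \alpha(j)=\sum_i\gamma_i(j)\alpha_i,\quad z_j'=\sum_i\gamma_i(j)e_i'\in\cG(\cO).
\]
On its $T$-stable domain, $w$ is a finite sum of eigenfunctions $w_\chi$ for characters $\chi$ of $T$.
Group together the characters which give the same polynomial $\langle\chi,\alpha(j)\rangle$. This gives
\[
 w(z_n)=\sum_\mu t^{P_\mu(j)}\,w_\mu(z_{n_0}+z_j'),
\]
where the $P_\mu$ are distinct polynomials of degree at most $k$, and each $w_\mu$ is regular at all the
points $z_{n_0}+z'_j$. Since all the $P_\mu$ vanish at $0$, the difference of any two of them tends to $\pm\infty$.

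Apply Lemma~\ref{local} to the functions $x\mapsto w_\mu(z_{n_0}+x)$ and to the
sequence $z_j'$. On each class of $j$ modulo a suitable integer, each $w_\mu(z_{n_0}+z_j')$ is eventually
zero or eventually of constant order. They are not all zero, so one fixed term
eventually has strictly smaller order than the others. On this class, $\ord w(z_n)$ is then
$P_\mu(j)$ plus a constant.
\end{proof}

We can now prove (ii). Replacing $\Gamma$ by a finite cover only multiplies $\nu$ by a
constant, so we may assume that the maximal torus $T$ of the generic fibre $G_F$ is split.
Let $\rho:G_F\to A$ be the maximal abelian quotient. This map is a locally trivial
fibration for the Zariski topology, whose fibre is an open set of an affine space. Hence every
divisor class on $G_F$ comes from $A$, and we can write
\[
 D_F=\rho^*(E_1-E_2)+\operatorname{div}w ,
\]
with $E_1$ and $E_2$ effective and very ample on $A$ (both are zero if $A$ is trivial).
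Taking them very general in their linear systems, we ensure that they contain none of the points $\rho(z_n)$.
The function $w$ is then regular on the $T$-stable complement of
$\rho^{-1}(E_1)$, and $w(z_n)\neq0$.

Let $E$ be the closure of $E_1-E_2$ in the N\'eron model $\cA$. Choose a finite set
$\Sigma\subset\bar\Gamma$ containing $\bar\Gamma\setminus\Gamma$, outside which
$\rho$ extends to $G$ and $D=\rho^*E+\operatorname{div}w$. The orders of the
rational function $w(z_n)$ on $\bar\Gamma$ sum to zero. Therefore
\[
 \nu(n)=h_E(\rho z_n)+\sum_{s\in\Sigma\cap\Gamma}\ord_sz_n^*D
 -\sum_{s\in\Sigma}\Big(\ord_s(\rho z_n)^*E+\ord_sw(z_n)\Big).
\]
The first term is a quasi-polynomial of degree at most $2k$, by
Lemma~\ref{height}. The terms $\ord_sw(z_n)$ are eventually quasi-polynomials of degree at
most $k$, by Lemma~\ref{escape}. The remaining ones are eventually periodic, by
Lemma~\ref{local}. Together with~(\ref{nu}), this proves Theorem~\ref{groups}.

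\section{Conclusion}

For a birational map with invariant curves, every degree sequence is eventually a
polynomial of degree at most two plus a periodic term. The leading coefficient is the
height or the degree of the frequency $\sigma$ on an explicit curve. For maps of unbounded degree,
the existence of these curves is detected by an algebraic direction field and a
single periodic point, as Corollary~\ref{iff} shows.

Theorem~\ref{groups} shows that the search for a linear recurrence is justified for all
fibrewise translations. It also covers the two further behaviours considered
in~\cite{Be}: hyperbolic automorphisms of invariant tori, and
polynomial growth faster than quadratic coming from unipotent automorphisms. In dimension three, $d_1$ and $d_{N-1}$ are the only
degrees, so the description is complete for these maps.

Two limitations remain. The proofs give no bound on the period, nor on the rank from
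which the formulas hold. And when the invariant varieties have dimension at
least two and $2\leq p\leq N-2$, the count~(\ref{count}) no longer takes place on a curve.
Our theorems make no assertion about those degrees.

\appendix
\section{Birational maps and algebraic groups}

We collect here the results used in the text. All fields have characteristic zero.

\begin{itemize}
\item[(A1)] The intersection number defining $d_p(n)$ is computed on a resolution of
the graph of $\phi^n$. Exchanging the two projections gives $d_p(-n)=d_{N-p}(n)$.
With $d_0=d_N=L^N$, the Khovanskii--Teissier inequalities give
$d_p(n)^2\geq d_{p-1}(n)d_{p+1}(n)$~\cite[\S1.6]{La}.

\item[(A2)] Consider a morphism from a smooth variety to a product of projective spaces. The
inverse image of a general product of linear spaces is empty or smooth of the
expected codimension. It avoids any given subvariety of dimension smaller than
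this codimension~\cite{Kl}.

\item[(A3)] Let $f$ be an automorphism of a complex quasi-projective variety, $x$ a point and $Y$ a
closed subset. The set of the $n\geq0$ such that $f^n(x)\in Y$ is the union of a finite set and
of finitely many arithmetic progressions~\cite{BGT}.

\item[(A4)] An abelian variety $A$ over the function field of a smooth curve, or over $K$, has a
N\'eron model $\cA$. This is a smooth separated group scheme of finite type, whose sections are the
rational points of $A$. Its formation commutes with completion, and an abelian scheme is the
N\'eron model of its generic fibre. The sections of the identity component $\cA^0$ form a subgroup of finite index.
Over $K$, an extension of $A$ by a split torus extends to an extension of $\cA^0$ by the
split torus over $\cO$. See~\cite[Chapters 1 and 7, and \S10.1]{BLR}.

\item[(A5)] A connected commutative algebraic group is an extension of an abelian variety $A$ by the
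product of a torus and a vector group. If it is semi-abelian, the space of its extensions by
${\mathbb G}_a$ is $H^1(A,\cO_A)$, of dimension $\dim A$~\cite[Chapters III and VII]{Se}.

\item[(A6)] If the Zariski closure of the very general leaf of an algebraic foliation on a variety of dimension $N$
has dimension $l$, the field of rational first integrals has transcendence degree $N-l$~\cite{Bon}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BGT} J.P. Bell, D. Ghioca and T.J. Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. 132 (2010) 1655--1675.

\bibitem{Be} M.P. Bellon, \emph{Algebraic entropy of birational maps with invariant curves}, Lett. Math. Phys. 50 (1999) 79--90, chao-dyn/9912012.

\bibitem{BV} M.P. Bellon and C.-M. Viallet, \emph{Algebraic entropy}, Comm. Math. Phys. 204 (1999) 425--437.

\bibitem{BM} F. Bogomolov and M. McQuillan, \emph{Rational curves on foliated varieties}, in Foliation Theory in Algebraic Geometry, Springer, 2016.

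\bibitem{Bon} P. Bonnet, \emph{Minimal invariant varieties and first integrals for algebraic foliations}, Bull. Braz. Math. Soc. 37 (2006) 1--17.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem{Bo} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001) 161--221.

\bibitem{CF} S. Cantat and C. Favre, \emph{Sym\'etries birationnelles des surfaces feuillet\'ees}, J. reine angew. Math. 561 (2003) 199--235.

\bibitem{DF} J. Diller and C. Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. 123 (2001) 1135--1169.

\bibitem{FK} C. Favre and A. Kuznetsova, \emph{Families of automorphisms on abelian varieties}, arXiv:2309.13730.

\bibitem{Ga} S. Garoufalidis, \emph{The degree of a $q$-holonomic sequence is a quadratic quasi-polynomial}, Electron. J. Combin. 18(2) (2011) P4.

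\bibitem{Ha} R.G. Halburd, \emph{Elementary exact calculations of degree growth and entropy for discrete equations}, Proc. R. Soc. A 473 (2017) 20160831.

\bibitem{HP} B. Hasselblatt and J. Propp, \emph{Degree-growth of monomial maps}, Ergodic Theory Dynam. Systems 27 (2007) 1375--1397.

\bibitem{Hu} F. Hu, \emph{Degree growth of rational and meromorphic self-maps}, arXiv:2610.18094.

\bibitem{vdK} P.H. van der Kamp, \emph{Growth of degrees of integrable mappings}, arXiv:1005.2065.

\bibitem{Kl} S.L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974) 287--297.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{LPRT} F. Lo Bianco, J.V. Pereira, E. Rousseau and F. Touzet, \emph{Rational endomorphisms of codimension one holomorphic foliations}, arXiv:2007.12541.

\bibitem{SY} A.L. Seigal and S. Yakovenko, \emph{Local dynamics of intersections: V.I. Arnold's theorem revisited}, Israel J. Math. 201 (2014) 813--833.

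\bibitem{Se} J.-P. Serre, \emph{Algebraic Groups and Class Fields}, Springer, 1988.

\bibitem{Si} J.H. Silverman, \emph{Common divisors of elliptic divisibility sequences over function fields}, Manuscripta Math. 114 (2004) 431--446.

\bibitem{Ta} T. Takenawa, \emph{Degree growth, orbit graphs, and functoriality for birational dynamical systems}, arXiv:2606.29274.

\end{thebibliography}

\end{document}
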